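\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Per}{Per}

\title{Clusters of the Spatial $\Lambda$-Fleming-Viot Process stop growing:\\
a short isoperimetric proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saadi (2014) proved that, in the spatial $\Lambda$-Fleming-Viot process with
fixed radius and impact, a type that starts in a bounded region stops spreading
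after a finite time and then fades away. We give a short proof, valid in every
dimension and for every boundedly supported initial state. The total mass of the
type is a convergent martingale, so the mass gained when the type reproduces
tends to zero. But the mean of this gain is a ratio of perimeter to volume, and
the triangle inequality bounds this ratio from below. Hence the type reproduces
only finitely often.
\end{abstract}

\section{Introduction}

The spatial $\Lambda$-Fleming-Viot (S$\Lambda$FV) process \cite{E08,BEV}
describes the frequencies of genetic types in a population spread over $\R^d$,
and is a continuum relative of the Voter Model \cite{CS,L}. We follow a new type,
$Red$, which appears in a bounded region of an otherwise $Blue$ population. The
scaling limits of such a rare type are studied in \cite{CDE,CP}. Without any
rescaling, Saadi \cite{S} showed that it only ever reaches a bounded set. His is
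the only proof we know of, and our purpose is to give a simpler one.

\subsection{The process}

Fix $d\geq1$, a radius $R>0$ and an impact $0<U<1$.

\begin{Notation}
We write $|A|$ for Lebesgue measure, $B(c,R)$ for the closed ball,
$V=|B(0,R)|$ for its volume, and $A^R=A+B(0,R)$. The support $\Supp(g)$ is the
closure of $\{g\neq0\}$, and $\mathcal S_c$ is the set of compactly supported
Borel functions $g:\R^d\to[0,1]$.
\end{Notation}

The frequency of $Red$ at site $y$ and time $t$ is $X_t(y)$. Let $\Pi$ be a
Poisson point process on $(0,\infty)\times\R^d\times(0,1]$ with Lebesgue
intensity. At a point $(t,c,v)$ of $\Pi$, the current state $g$ is replaced by
\begin{equation}\label{update}
g_{c,v}=g+U\,\1_{B(c,R)}\,\big(\1_{\{v\leq g(c)\}}-g\big).
\end{equation}
In words, a parent at the centre $c$, which is $Red$ with probability $g(c)$,
passes its type to a fraction $U$ of the ball. Note that $g_{c,v}=g$ unless
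$c\in\Supp(g)^R$. As in \cite[\S5.2]{S}, the process $(X_t)$ is the Markov jump
process on $\mathcal S_c$ with these transitions, that is, with generator
\begin{equation}\label{generator}
\mathcal LF(g)=\int_{\R^d}\int_0^1\big(F(g_{c,v})-F(g)\big)\,dv\,dc .
\end{equation}
We construct it in Section~\ref{chain}.

\subsection{Main result}

\begin{Theorem}[{\cite[Theorem 1.3]{S}}]\label{main}
Let $X_0=f\in\mathcal S_c$. Almost surely, the process with generator
\eqref{generator} does not explode, and there are a random compact set
$B\subset\R^d$ and a random time $T<\infty$ such that
\[
\Supp(X_t)=B\quad\text{for all }t\geq T,
\qquad\text{and}\qquad
\lim_{t\to\infty}\ \sup_{z\in B}X_t(z)=0 .
\]
\end{Theorem}

\begin{Remark}
In \cite{S} the set $B$ is called finite, in the sense of bounded. By
conditioning, the theorem also covers any random $X_0\in\mathcal S_c$
independent of $\Pi$. The case $f\equiv0$ is trivial, and we exclude it from now
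on.
\end{Remark}

\subsection{Proof and outline}

We take from \cite{S} the embedded chain, and the idea that the total mass is a
martingale whose jumps must become small. There, small jumps are shown to confine
the centres of events to the complement of a moving ``forbidden region''. That
argument goes through the level sets of the state, the regularity of its local
averages, a bound on the growth of the support, an infinite product, and a
coupling to reach general initial states.

None of these steps is needed if one looks only at the events with a $Red$
parent. The centre of such an event has density $g/\int g$, whatever the size of
the support. The mean mass gained is therefore $U\Per(g)/\int g$, where $\Per$ is
a nonlocal perimeter. It plays the part that the edge boundary plays in the
classical martingale proof of extinction for the finite Voter Model.

Section~\ref{chain} defines the chain, and Section~\ref{geometry} bounds the
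perimeter from below. Section~\ref{probability} shows that $Red$ reproduces
finitely often, and Section~\ref{proof} deduces the theorem. The only
probabilistic results we quote are the strong Markov property of $\Pi$ and the
almost sure convergence of nonnegative martingales to a finite limit.

\section{The embedded Markov chain}\label{chain}

\subsection{Construction}

\begin{Definition}
Set $T_0=0$ and $Y_0=f$. Given $T_n$ and $Y_n$, put $\Delta_n=\Supp(Y_n)$ and
$\lambda_n=|\Delta_n^R|$. Let $(T_{n+1},C_{n+1},W_{n+1})$ be the first point of
$\Pi$ strictly after time $T_n$ with centre in $\Delta_n^R$, and set
\[
Y_{n+1}=(Y_n)_{C_{n+1},W_{n+1}},
\qquad
\varepsilon_{n+1}=\1_{\{W_{n+1}\leq Y_n(C_{n+1})\}} .
\]
Step $n$ is \emph{positive} if $\varepsilon_n=1$, and \emph{negative} otherwise.
The process is given by $X_t=Y_n$ for $T_n\leq t<T_{n+1}$.
\end{Definition}

Since $0<U<1$, rule \eqref{update} gives
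\begin{equation}\label{support}
\Delta_n=\Delta_0\cup\bigcup_{k\leq n:\ \varepsilon_k=1}B(C_k,R).
\end{equation}
Thus $0<\lambda_n<\infty$, and every step is well defined. Let $\F_n$ be the
$\sigma$-field of $\Pi$ up to the stopping time $T_n$. By the strong Markov
property, given $\F_n$, the pair $(C_{n+1},W_{n+1})$ is uniform on
$\Delta_n^R\times(0,1]$, and $T_{n+1}-T_n$ is an independent exponential variable
of rate $\lambda_n$. So $X$ is the jump process with generator
\eqref{generator}, defined up to time $\lim_nT_n$.

\subsection{The result in discrete time}

Let $N_n=\varepsilon_1+\dots+\varepsilon_n$, with $N_0=0$, and let
$N=\lim_nN_n$ be the total number of positive steps.

\begin{Proposition}\label{finite}
Almost surely, $N<\infty$.
\end{Proposition}

We prove this in \S\ref{steps}, after two lemmas.

\section{Geometry}\label{geometry}

\begin{Definition}
The \emph{perimeter} of $g\in\mathcal S_c$ is
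\[
\Per(g)=\iint_{\|x-y\|\leq R}g(x)\big(1-g(y)\big)\,dx\,dy .
\]
\end{Definition}

This is a case of the relaxed nonlocal perimeter studied in \cite{CN}. To bound
it, we adapt the averaging over translations that Coulhon and Saloff-Coste
\cite{CSC} used for isoperimetry in groups. For indicator functions, the triangle
inequality below is a classical property of the covariogram; see \cite{G}.

\begin{Lemma}\label{iso}
For each $K>0$ there is $\delta>0$ such that $\Per(g)\geq\delta\int g$ for all
$g\in\mathcal S_c$ with $\int g\leq K$.
\end{Lemma}

\begin{proof}
Put $M=\int g$ and $D(h)=\int g(x)\big(1-g(x+h)\big)\,dx$. For $a,b,c\in[0,1]$,
\[
a(1-c)=a(1-b)(1-c)+ab(1-c)\leq a(1-b)+b(1-c).
\]
Apply this to the values of $g$ at $x$, $x+h$ and $x+h+h'$, and integrate in $x$,
to get $D(h+h')\leq D(h)+D(h')$. Hence $D(mh)\leq mD(h)$ for every integer
$m\geq1$. Since $\int_{\R^d}g(x+mh)\,dh=M/m^d$ for each $x$,
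\[
m\Per(g)=\int_{B(0,R)}mD(h)\,dh\ \geq\ \int_{B(0,R)}D(mh)\,dh
\ \geq\ M\Big(V-\frac{M}{m^d}\Big).
\]
Choose $m$ with $m^d\geq2K/V$, and take $\delta=V/(2m)$.
\end{proof}

\section{Probability}\label{probability}

\subsection{The mass martingale}

Let $M_n=\int Y_n$ be the total mass. Let $\xi_{n+1}=M_{n+1}-M_n$, and write
$\xi_{n+1}^{\pm}$ for its positive and negative parts.

\begin{Lemma}\label{mart}
We have $|\xi_{n+1}|\leq V$ and
\[
\Prob(\varepsilon_{n+1}=1\mid\F_n)=\frac{M_n}{\lambda_n},
\qquad
\E[\xi_{n+1}^+\mid\F_n]=\E[\xi_{n+1}^-\mid\F_n]=\frac{U\Per(Y_n)}{\lambda_n}.
\]
In particular, $(M_n)$ is a nonnegative martingale.
\end{Lemma}

\begin{proof}
Given $\F_n$ and $C_{n+1}=c$, there are two possibilities:
\begin{itemize}
\item with probability $Y_n(c)$, the step is positive and the mass increases by
$U\int_{B(c,R)}(1-Y_n)$;
\item with probability $1-Y_n(c)$, the step is negative and the mass decreases by
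$U\int_{B(c,R)}Y_n$.
\end{itemize}
Both changes are at most $V$. The three formulas follow by integrating against
$dc/\lambda_n$ on $\Delta_n^R$. Each integrand vanishes for $c\notin\Delta_n^R$,
so we may integrate over all of $\R^d$. For $\xi_{n+1}^-$, exchange $x$ and $y$
in the definition of $\Per$.
\end{proof}

\subsection{Finitely many positive steps}\label{steps}

\begin{proof}[Proof of Proposition~\ref{finite}]
Let $G_j$ be the mass gained at the $j$-th positive step, with $G_j=0$ if $N<j$.
That is,
\[
G_j=\sum_{n\geq0}\1_{\{N_n=j-1\}}\,\xi_{n+1}^+ .
\]
The martingale $(M_n)$ converges, so almost surely $\sup_nM_n<\infty$ and
$G_j\to0$. As $0\leq G_j\leq V$, it follows that $\E[G_j]\to0$.

Fix $K>0$. By Lemmas~\ref{iso} and~\ref{mart}, there is $\delta>0$ such that, for
all $n$,
\[
\E[\xi_{n+1}^+\mid\F_n]\geq U\delta\,\Prob(\varepsilon_{n+1}=1\mid\F_n)
\qquad\text{on }\{M_n\leq K\}.
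\]
Integrate over the event $\{N_n=j-1,\ M_n\leq K\}\in\F_n$ and sum over $n$:
\[
\E[G_j]\ \geq\ U\delta\sum_{n\geq0}
\Prob\big(N_n=j-1,\ M_n\leq K,\ \varepsilon_{n+1}=1\big)
\ \geq\ U\delta\,\Prob\Big(N=\infty,\ \sup_nM_n\leq K\Big).
\]
Letting $j\to\infty$ shows that the last probability is zero. Letting
$K\to\infty$ gives $\Prob(N=\infty)=0$.
\end{proof}

\section{Proof of the theorem}\label{proof}

By Proposition~\ref{finite}, there is almost surely a last positive step $\kappa$
(put $\kappa=0$ if $N=0$). Set $T=T_\kappa$ and $B=\Delta_\kappa$. By
\eqref{support}, $B$ is compact and $\Delta_n=B$ for all $n\geq\kappa$. All the
centres $C_n$ lie in the bounded set $B^R$, and $\Pi$ has finitely many points in
every bounded set, so $T_n\to\infty$. Thus $X$ does not explode, and
$\Supp(X_t)=B$ for all $t\geq T$.

Now fix a deterministic tiling of $\R^d$ by cubes of diameter $R$. Almost surely,
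every cube contains centres of points of $\Pi$ at arbitrarily large times. If a
cube $Q$ meets $B$, then each point of $\Pi$ after time $T$ with centre in $Q$ is
a negative step of the chain, and multiplies $X$ by $1-U$ on the whole of $Q$.
Since $X$ never increases after time $T$, we get $\sup_QX_t\to0$. Finitely many
cubes cover $B$, so $\sup_BX_t\to0$. This proves Theorem~\ref{main}.\qed

\section{Conclusion}

The same proof handles random radii and impacts when the jump rate is finite, an
extension suggested without proof in \cite[\S6]{S}. Let each point of $\Pi$ carry
its own radius $r$ and impact $u$, with intensity $dt\,dc\,dv\,\zeta(dr,du)$.
Here $\zeta$ is a measure on $(0,\infty)\times(0,1)$ with total mass
$0<|\zeta|<\infty$ and $\int r^d\,d\zeta<\infty$.

Step $n+1$ now uses the next point whose ball meets $\Delta_n$, so that
$\lambda_n=\int|\Delta_n^r|\,d\zeta<\infty$. With $\Per_r$ the perimeter for
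radius $r$, the computation in Lemma~\ref{mart} gives
\[
\Prob(\varepsilon_{n+1}=1\mid\F_n)=\frac{|\zeta|M_n}{\lambda_n},
\qquad
\E[\xi_{n+1}^{\pm}\mid\F_n]=\frac1{\lambda_n}\int u\Per_r(Y_n)\,d\zeta .
\]
Since $\xi_{n+1}^-\leq M_n$, the increments are integrable by induction, and
$(M_n)$ is again a martingale.

Choose a compact set $S\subset(0,\infty)\times(0,1)$ with $\zeta(S)>0$, and
replace $G_j$ by $0$ unless the $j$-th positive step has $(r,u)\in S$. The $G_j$
are then uniformly bounded, and the explicit constant $\delta$ of
Lemma~\ref{iso} can be taken uniform over $S$. So \S\ref{steps} applies with
$\delta|\zeta|^{-1}\int_Su\,d\zeta$ in place of $U\delta$. In
Section~\ref{proof}, there is no explosion because the balls meeting any fixed
bounded set arrive at a finite rate. For the decay, use only the points with
$(r,u)\in S$, and cubes whose diameter is the least radius in $S$. Hence
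Theorem~\ref{main} holds in this setting too.

The case of an infinite jump rate, left open in \cite{S}, is not addressed here.

\end{document}
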